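# A bialternant proof of the Pieri rules for Schur functions in superspace

Claude

*Autonomous unpublished manuscript*

**Abstract.** After a triangular change of the anticommuting variables, each of the Schur functions in superspace $s_\Lambda$ and $\bar s_\Lambda$ becomes the alternant of a single monomial divided by the Vandermonde determinant. The four main Pieri rules of Jones and Lapointe then follow simultaneously from the textbook proof of the rule for $s_\lambda e_\ell$. We also recover their two further rules, for $h_\ell$ and $\tilde p_\ell$.

## 1. Introduction

### 1.1. The rules

Let $x_1,x_2,\dots$ be commuting variables and $\theta_1,\theta_2,\dots$ anticommuting variables. Permutations act on both sets simultaneously. Besides the usual $e_\ell$ and $h_\ell$, we use
$$\tilde e_\ell=\sum_i\theta_i\frac{\partial e_{\ell+1}}{\partial x_i},\qquad \tilde h_\ell=\sum_i\theta_i\frac{\partial h_{\ell+1}}{\partial x_i},\qquad \tilde p_\ell=\sum_i\theta_ix_i^\ell .$$

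A *block* of a partition is a maximal interval of rows of equal length, possibly zero. A *top row* is the first row of a block. The addable cells are the cells just past the ends of the top rows.

A *superpartition* $\Lambda$ is a partition $\Lambda^*$, drawn with squares, together with circles in some of its addable cells. We number the circles from top to bottom. The squares and circles together form a partition $\Lambda^\circledast$. We write $\Lambda=(\Lambda^a;\Lambda^s)$, where $\Lambda^a$ and $\Lambda^s$ list, in decreasing order, the parts of $\Lambda^*$ in rows with and without a circle. The transposed diagram is $\Lambda'$.

The Schur functions in superspace $s_\Lambda$ and $\bar s_\Lambda$ are the limits $q=t=0$ and $q=t=\infty$ of the Macdonald polynomials in superspace [BDLM]. Their dual bases for the power-sum scalar product $\langle p_\Lambda,p_\Omega\rangle=\delta_{\Lambda\Omega}z_{\Lambda^s}$ are denoted $s^*_\Lambda$ and $\bar s^*_\Lambda$.

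Suppose that $\Lambda$ has $m$ circles and that $\Omega^*/\Lambda^*$ is a vertical strip. We call the cells of this strip *new squares*. Consider the following conditions on $m$ circles of $\Omega$, each imposed for all $k$.

* **(A)** The $k$th circle is in the same column as the $k$th circle of $\Lambda$ if that column contains no new square. Otherwise it is one column to the right.
* **(B)** The $k$th circle is in the same row or the same column as the $k$th circle of $\Lambda$. If it is in the same column $c>1$, it is not lower than the last square of column $c-1$ of $\Lambda^*$.

When $\Omega$ has a distinguished *new circle*, $\#$ denotes the number of circles below it.

**Theorem 1** (Jones–Lapointe [JL]). *Let $\Lambda$ have $m$ circles. In P1–P4, $\Omega^*/\Lambda^*$ is required to be a vertical $\ell$-strip.*

**P1.** *$\bar s_\Lambda e_\ell=\sum\bar s_\Omega$, over all $\Omega$ with $m$ circles satisfying (A).*

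**P2.** *$\bar s_\Lambda\tilde e_\ell=\sum(-1)^{\#}\bar s_\Omega$, over all $\Omega$ that have a new circle in the first row containing no new square, and $m$ other circles satisfying (A).*

**P3.** *$s_\Lambda e_\ell=\sum s_\Omega$, over all $\Omega$ with $m$ circles satisfying (B).*

**P4.** *$s_\Lambda\tilde e_\ell=\sum(-1)^{\#}s_\Omega$, over all $\Omega$ with $m+1$ circles such that $\Omega^\circledast/\Lambda^\circledast$ is a vertical $(\ell+1)$-strip, its lowest cell is a circle of $\Omega$ (the new circle), and the other circles satisfy (B).*

*To transpose a rule, exchange rows and columns in the conditions on $\Omega$, keeping the definition of $\#$.*

**P5.** *The products $s^*_\Lambda h_\ell$, $s^*_\Lambda\tilde h_\ell$, $\bar s^*_\Lambda h_\ell$, $\bar s^*_\Lambda\tilde h_\ell$ expand in their respective bases by the transposes of P1, P2, P3, P4.*

**P6.** *The products $s_\Lambda h_\ell$ and $s_\Lambda\tilde p_\ell$ expand in the $s_\Omega$ by the transposes of P3 and P4.*

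In the arXiv version of [JL], P1–P5 are the main Theorems 7, 8, 10 and 11, and P6 is Theorem 15 with Corollary 20.

In P4, the requirement that $\Omega^*/\Lambda^*$ be a vertical strip appears in the proof in [JL] but is left implicit in the statement. It is needed: otherwise $s_{(1,0;3)}$ would be listed in $s_{(1;1)}\tilde e_2$, which has degree at most 2 in each $x_i$.

### 1.2. Previous work

Blondeau-Fournier and Mathieu [BM] conjectured the rules for $s_\Lambda$. The proof in [JL] starts from formulas of [BDLM] that express $s_\Lambda$ and $\bar s_\Lambda$ through key polynomials. It then commutes the multiplier through long products of divided differences, separately for each rule, using an appendix of thirty lemmas and corollaries.

To my knowledge, that is the only previous proof of Theorem 1. The vertex operator construction of [ABLM] takes the rules as input. Related Pieri rules are known for Jack polynomials in superspace [GJL] and for bisymmetric Macdonald polynomials [CL].

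### 1.3. What is new

We work in $N$ pairs of variables, in the algebra $R=\mathbb Q(x_1,\dots,x_N)\otimes\bigwedge[\theta_1,\dots,\theta_N]$. For an interval $I$, put
$$D_I=\prod_{i<j\text{ in }I}(1-x_j/x_i),\qquad D=D_{[1,N]}.$$
With $\delta=(N-1,\dots,1,0)$, the Weyl symmetrizer on $R$ is
$$W(F)=\sum_{w\in S_N}w\Big(\frac FD\Big)=\frac{\sum_{w\in S_N}\operatorname{sgn}(w)\,w(x^\delta F)}{\prod_{i<j}(x_i-x_j)} .$$
The classical bialternant formula reads $s_\lambda=W(x^\lambda)$.

Consider the generating polynomial
$$\tilde E(t)=\sum_\ell\tilde e_\ell t^\ell=\sum_{r=1}^N\theta_r\prod_{j\ne r}(1+tx_j).$$
Define $\xi_r,\eta_r\in R$ by expanding it in two Newton interpolation bases:
$$\tilde E(t)=\sum_{r=1}^N\xi_r\prod_{j<r}(1+tx_j)=\sum_{r=1}^N\eta_r\prod_{j<r}(tx_j)\prod_{j>r}(1+tx_j).\tag{1}$$
Both families are bases of the polynomials in $t$ of degree less than $N$. Indeed, the $r$th member of the first has degree $r-1$, and the $r$th member of the second vanishes to order exactly $r-1$ at $t=0$.

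The $\xi_r$ and $\eta_r$ are linear forms in the $\theta$'s, so they anticommute. For a set $B$, we write $\xi_B$ and $\eta_B$ for the products over $B$ in increasing order.

**Theorem 2.** *Let $\Lambda$ have at most $N$ rows, let $\lambda=\Lambda^*$, and let $A$ be the set of rows containing circles. Then*
$$s_\Lambda=W(x^\lambda\xi_A),\qquad \bar s_\Lambda=W(x^\lambda\eta_A).$$

Theorem 2 and the resulting proof of Theorem 1 are the new contributions. The lack of a simple formula of this kind was noted in [ABLM, §1]. No result proved in [JL] is used below.

The alternant method and the properties of $W$ in §3.1 are classical [M, L]. The shape of (1) was suggested by operator identities in the appendix of [JL] and by the vertex operators of [ABLM]. Similar odd variables, in an additive normalization, occur in the extended nilHecke algebra [NV, AEHL].

## 2. What is assumed

We start from the same published facts as [JL]. None of them concerns products with $s_\Lambda$ or $\bar s_\Lambda$.

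Let $\sigma_i=(i,i+1)$, acting on both the $x$'s and the $\theta$'s. Define operators on $R$ by
$$\pi_iF=(1+\sigma_i)\frac{F}{1-x_{i+1}/x_i},\qquad \hat\pi_i=\pi_i-1 .$$
The key polynomials are given by $K_\gamma=\hat K_\gamma=x^\gamma$ if $\gamma$ is weakly decreasing, and by
$$K_\gamma=\pi_iK_{\sigma_i\gamma},\qquad \hat K_\gamma=\hat\pi_i\hat K_{\sigma_i\gamma}\qquad\text{if }\gamma_i<\gamma_{i+1}.$$

**The two limits** [BDLM]. Let $\Lambda$ have $m$ circles. Pad $\Lambda^s$ with zeros to length $n=N-m$, and let $(\Lambda^a)^R$ be $\Lambda^a$ reversed. Then
$$\begin{aligned}
s_\Lambda&=(-1)^{\binom m2}\sum_{w\in S_N}w\left(\frac{\theta_1\cdots\theta_m\,\hat K_{(\Lambda^a)^R,\Lambda^s}}{D_{[m+1,N]}}\right),\\
\bar s_\Lambda&=\sum_{w\in S_N}w\left(\frac{\theta_{n+1}\cdots\theta_N\,K_{\Lambda^s,\Lambda^a}}{D_{[1,n]}}\right).
\end{aligned}\tag{2}$$

The source uses different notation. It splits each sum into a sum over cosets of $S_m\times S_n$, an antisymmetrization in $m$ variables, and the Weyl symmetrizer in the other $n$ variables. In the first formula, that symmetrizer is written in its standard form $\sum_v\hat\pi_v$. In the second, the variables are listed in reverse order, which accounts for the sign $(-1)^{\binom m2+\binom n2}$ appearing there.

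**Stability** [BDLM]. These functions are compatible with setting $x_N=\theta_N=0$. It therefore suffices to prove P1–P4 and P6 for large $N$. We take $N$ greater than $\ell$ plus the number of rows of $\Lambda$, so that every $\Omega$ in Theorem 1 has at most $N$ rows.

**Duality** [DLM, BDLM], used only for P5. There is an algebra involution $\omega$ with $\omega e_\ell=h_\ell$ and $\omega\tilde e_\ell=\tilde h_\ell$, and
$$s^*_\Lambda=(-1)^{\binom m2}\omega\bar s_{\Lambda'},\qquad \bar s^*_\Lambda=(-1)^{\binom m2}\omega s_{\Lambda'}.\tag{3}$$
In [BDLM] this sign is absorbed into the scalar product.

## 3. The bialternant formulas

### 3.1. The symmetrizer

The operator $\pi_i$ has $\sigma_i$-invariant image. It commutes with left and right multiplication by $\sigma_i$-invariants, and it satisfies $\pi_i1=1$ and $\pi_i(x_{i+1})=0$. In particular $\pi_i^2=\pi_i$.

The element $D/(1-x_{i+1}/x_i)$ is $\sigma_i$-invariant. Pairing $w$ with $w\sigma_i$ therefore shows that $W(F)$ depends only on $\pi_iF$. Hence $W\pi_i=W$. It follows that
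$$W(x_{i+1}U)=0\quad\text{if }\sigma_iU=U,\tag{4}$$
and that
$$W\big((\pi_iF)\,G\big)=W\big(F\,(\pi_iG)\big),\tag{5}$$
because both sides of (5) equal $W((\pi_iF)(\pi_iG))$. Subtracting $W(FG)$ gives (5) for $\hat\pi_i$ as well. Finally, $W(F)G=W(FG)$ whenever $G$ is symmetric.

### 3.2. The new variables

The key fact is that $\pi_i$ acts on the new variables by substitution.

**Lemma 3.** *The following elements are $\sigma_i$-invariant:*
$$\xi_r\ (r\ne i,i+1),\quad \xi_i+\xi_{i+1},\quad \frac{\xi_{i+1}}{x_{i+1}};\qquad\quad \eta_r\ (r\ne i+1),\quad\frac{\eta_{i+1}-\eta_i}{x_{i+1}}.$$
*On polynomials over $\mathbb Q$ in the $\xi$'s, respectively in the $\eta$'s, the operator $\pi_i$ acts as the substitution*
$$\xi_i\mapsto\xi_i+\xi_{i+1},\quad \xi_{i+1}\mapsto0,\qquad\text{respectively}\qquad\eta_{i+1}\mapsto\eta_i,$$
*with the other variables fixed.*

*Proof.* In (1), the basis polynomials with $r\neq i,i+1$ are $\sigma_i$-invariant. The terms $r=i,i+1$ add up to a $\sigma_i$-invariant polynomial times
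$$(\xi_i+\xi_{i+1})+t\cdot x_i\xi_{i+1},\qquad\text{respectively}\qquad(1+tx_i+tx_{i+1})\,\eta_i+t\cdot x_i(\eta_{i+1}-\eta_i).$$
In each case we have expanded the invariant $\tilde E(t)$ in a $\sigma_i$-invariant basis, so the coefficients are $\sigma_i$-invariant. Dividing $x_i\xi_{i+1}$ and $x_i(\eta_{i+1}-\eta_i)$ by $x_ix_{i+1}$ gives the first claim.

A polynomial in the $\xi$'s can be written as $U+\xi_{i+1}V$, where $U$ and $V$ are polynomials in $\xi_i+\xi_{i+1}$ and the $\xi_r$ with $r\ne i,i+1$. The second term is $x_{i+1}$ times an invariant. So $\pi_i$ sends the polynomial to $U$, and so does the substitution. The same argument applies to $U+(\eta_{i+1}-\eta_i)V$, where $U$ and $V$ do not involve $\eta_{i+1}$. ∎

**Corollary 4** (straightening). *Let $\mu$ be a partition.*

1. *$W(x^\mu\xi_{b_1}\cdots\xi_{b_k})=0$ unless the $b_j$ are distinct top rows of $\mu$.*
2. *$W(x^\mu\eta_{b_1}\cdots\eta_{b_k})$ is unchanged when every $b_j$ is replaced by the top row of its block in $\mu$.*

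*Proof.* If $\mu_i=\mu_{i+1}$, then $W(x^\mu G)=W(x^\mu\pi_iG)$ by (5). The operator $\pi_i$ kills every $\xi$-monomial containing $\xi_{i+1}$, and it replaces $\eta_{i+1}$ by $\eta_i$. For part 2, apply these operators from the bottom of each block upwards. ∎

**Lemma 5.** *For $0\le m,n\le N$,*
$$\frac{\xi_1\cdots\xi_m}{D}=\frac{\theta_1\cdots\theta_m}{D_{[m+1,N]}},\qquad\frac{\eta_{n+1}\cdots\eta_N}{D}=\frac{\theta_{n+1}\cdots\theta_N}{D_{[1,n]}} .$$

*Proof.* Put $t=-1/x_r$ in (1). The left side becomes $\theta_r\prod_{j\ne r}(1-x_j/x_r)$. Only the terms of index at most $r$ survive in the first sum, and only those of index at least $r$ survive in the second. Hence
$$\begin{aligned}
\xi_r&=\theta_r\prod_{j>r}(1-x_j/x_r)+(\text{a linear combination of }\xi_1,\dots,\xi_{r-1}),\\
\eta_r&=\theta_r\prod_{j<r}(1-x_r/x_j)+(\text{a linear combination of }\eta_{r+1},\dots,\eta_N).
\end{aligned}$$
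The linear combinations disappear from the two exterior products, and the remaining factors cancel against $D$. ∎

### 3.3. Proof of Theorem 2

By Lemma 5, the formulas (2) say that
$$s_\Lambda=(-1)^{\binom m2}W\big(\hat K_{(\Lambda^a)^R,\Lambda^s}\,\xi_{[1,m]}\big),\qquad\bar s_\Lambda=W\big(K_{\Lambda^s,\Lambda^a}\,\eta_{[n+1,N]}\big).$$
In each formula the index $\gamma$ of the key polynomial is a rearrangement of $\lambda$. Mark the entries that come from $\Lambda^a$. The odd factor is then $\xi_B$ or $\eta_B$, where $B$ is the set of marked positions.

Sort $\gamma$ into $\lambda$ by swapping adjacent entries $\gamma_i<\gamma_{i+1}$. Exactly the pairs that were initially in strictly increasing order get swapped, once each. Each swap removes an operator from the key polynomial, and (5) transfers that operator to the odd factor. Lemma 3 gives its effect:

* In the first formula, the left entry of a swapped pair is always marked. If the right entry is unmarked, then $\hat\pi_i\xi_B=\xi_{\sigma_iB}$. If it is marked, then $\hat\pi_i\xi_B=-\xi_B$. The latter case occurs $\binom m2$ times, which cancels the sign.
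* In the second formula, the left entry is always unmarked and the right entry marked, so $\pi_i\eta_B=\eta_{\sigma_iB}$.

Thus the odd variables follow the marks. Since equal entries are never swapped, in the first formula each mark ends in the top row of its block. This gives $W(x^\lambda\xi_A)$. In the second formula each mark ends in the bottom row of its block, and Corollary 4(2) gives $W(x^\lambda\eta_A)$. ∎

## 4. Proof of P1–P5

### 4.1. One cancellation for all four products

Write $A=\{a_1<\dots<a_m\}$. Let $I_k$ be the block of $\lambda$ with top row $a_k$, and put
$$\Xi=\Big(\sum_{b\in I_1}\xi_b\Big)\cdots\Big(\sum_{b\in I_m}\xi_b\Big).$$
By Theorem 2 and Corollary 4(1),
$$\bar s_\Lambda=W(x^\lambda\eta_A),\qquad s_\Lambda=W(x^\lambda\Xi).$$
Let $G$ be either $\eta_A$ or $\Xi$. If $\lambda_i=\lambda_{i+1}$, then $i+1\notin A$, and each $I_k$ contains both or neither of $i,i+1$. By Lemma 3, $G$ is then $\sigma_i$-invariant.

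Let $\epsilon$ range over the vectors in $\{0,1\}^N$ with $\ell$ ones. Let $f(\epsilon)$ be the position of the first $0$, and $g(\epsilon)$ the position of the last $1$, with $g(0)=0$. Taking the coefficient of $t^\ell$ in (1), we have
$$e_\ell=\sum_\epsilon x^\epsilon,\qquad\tilde e_\ell=\sum_\epsilon x^\epsilon\,\eta_{f(\epsilon)}=\sum_\epsilon x^\epsilon\sum_{r>g(\epsilon)}\xi_r .$$
Write any of these three sums as $\sum_\epsilon x^\epsilon c_\epsilon$. If $(\epsilon_i,\epsilon_{i+1})=(0,1)$, then $f(\epsilon)\le i$ and $g(\epsilon)\ge i+1$. By Lemma 3, $c_\epsilon$ is then $\sigma_i$-invariant.

Now argue as in the classical case. The multiplier is symmetric, so it moves inside $W$. If $\lambda+\epsilon$ is not a partition, some $i$ has $\lambda_i=\lambda_{i+1}$ and $(\epsilon_i,\epsilon_{i+1})=(0,1)$. Then $x^{\lambda+\epsilon}Gc_\epsilon$ is $x_{i+1}$ times a $\sigma_i$-invariant, and $W$ kills it by (4). Therefore
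$$W(x^\lambda G)\sum_\epsilon x^\epsilon c_\epsilon=\sum_{\mu/\lambda\text{ a vertical }\ell\text{-strip}}W\big(x^\mu\,G\,c_{\mu-\lambda}\big).\tag{6}$$

This identity contains P1–P4. It remains to translate its terms into diagrams, using Corollary 4 and Theorem 2.

### 4.2. Reading off the diagrams

**P1.** The term is $W(x^\mu\eta_A)$. Straightening moves $a_k$ to the top row of its block in $\mu$, so it puts the $k$th circle in column $\mu_{a_k}+1$. These columns decrease weakly with $k$. If two coincide, the term is zero. Otherwise it is $\bar s_\Omega$, where $\Omega^*=\mu$ and the circles lie in these columns.

The old column $\lambda_{a_k}+1$ contains a new square exactly when its first free cell, in row $a_k$, is filled. That happens exactly when $\mu_{a_k}=\lambda_{a_k}+1$. So the position of the circles is the one prescribed by (A).

**P2.** There is an extra factor $\eta_f$ on the right, where $f$ is the first row without a new square. This is already a top row of $\mu$. The factor adds a circle in that row, or gives zero if one is there already. Moving it to its place in increasing order gives the sign $(-1)^\#$.

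**P3.** The term $W(x^\mu\Xi)$ is the sum of $s_\Omega$ over all $\Omega$ with $\Omega^*=\mu$ whose $k$th circle lies in a row $b\in I_k$, for each $k$. We check that this condition is (B).

Put $c=\lambda_{a_k}+1$. The block $I_k$ runs from row $a_k$ to the bottom of column $c-1$ of $\lambda$, or to row $N$ if $c=1$. Any circle of $\Omega$ in column $c$ lies in row $a_k$ or lower, so (B) implies $b\in I_k$. Conversely, let $b\in I_k$ with $b\neq a_k$. Then $\mu_{b-1}>\mu_b$ and $\lambda_{b-1}=\lambda_b$ force $\mu_b=\lambda_b$. So the circle is in column $c$, and (B) holds.

**P4.** The extra factor $\sum_{r>g}\xi_r$ adds to each diagram of P3 a circle strictly lower than all new squares, in every possible way and with sign $(-1)^\#$. The next lemma converts this into the wording of P4. It also shows that $\Omega$ determines the added circle, so no term is repeated.

**Lemma 6.** *Let $\Omega^*/\Lambda^*$ be a vertical strip. Suppose that $\Omega$ has a distinguished circle in row $r$, and $m$ other circles satisfying (B). Then all new squares lie above row $r$ if and only if $\Omega^\circledast/\Lambda^\circledast$ is a vertical strip whose lowest cell is the distinguished circle.*

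*Proof.* By (B), a circle of $\Lambda$ that changes row moves down its column, say from row $a$ to row $b$. Then rows $a,\dots,b-1$ each receive a new square, and row $b$ does not. So, apart from the distinguished circle, each row gains zero or one cell.

Suppose that all new squares lie above row $r$. Then every such move has $b\le r$, and $b\ne r$ because a row holds at most one circle. So rows $r,r+1,\dots$ change only by the distinguished circle, as required.

Conversely, the strip condition implies that rows $r,r+1,\dots$ gain one cell in total. They gain at least one circle, because no circle moves up. Hence they gain no square. ∎

**P5.** Apply $\omega$ to P1–P4 for $\Lambda'$ and use (3). This transposes all diagrams. In P2 and P4 it also contributes the sign $(-1)^{\binom{m+1}2-\binom m2}=(-1)^m$. Transposition reverses the order of the circles, replacing $\#$ by $m-\#$, and this absorbs the sign. ∎

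## 5. Proof of P6

We expand one row at a time, as [JL] do for $x^\lambda h_\ell$. The variables $\xi_r$ allow us to treat $h_\ell$ and $\tilde p_\ell$ together.

Define power series in $t$ by
$$F_0=1,\qquad F_r=\frac{F_{r-1}+\xi_r}{1-tx_r}.$$
By (1),
$$F_N=\frac{1+\tilde E(-t)}{\prod_j(1-tx_j)}=\sum_\ell(h_\ell+\tilde p_\ell)\,t^\ell .$$
This series is symmetric. Descending by $F_{r-1}=(1-tx_r)F_r-\xi_r$ and using Lemma 3, we see that $F_{i+1}$ is $\sigma_i$-invariant. Applying $\pi_i$ to
$$F_{i+1}=F_i+\xi_{i+1}+tx_{i+1}F_{i+1}\tag{7}$$
therefore gives $F_{i+1}=\pi_iF_i$.

Let $\nu$ be an exponent vector with $d=\nu_i-\nu_{i+1}\ge0$, so that $x^\nu x_{i+1}^d$ is $\sigma_i$-invariant. Iterate (7) $d$ times, replace the remaining $F_{i+1}$ by $\pi_iF_i$, and use (5). For every $G\in R$ this gives
$$W(x^\nu GF_{i+1})=\sum_{j=0}^{d-1}t^j\,W\big(x^\nu x_{i+1}^j\,G\,(F_i+\xi_{i+1})\big)+t^d\,W\big(x^\nu x_{i+1}^d\,(\pi_iG)\,F_i\big).\tag{8}$$

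Start from $s_\Lambda F_N=W(x^\lambda\xi_AF_N)$. Apply (8) for $i=N-1,\dots,1$, and finish with $F_1=\sum_{j\geq 0}(tx_1)^j(1+\xi_1)$. Put $\lambda_0=\infty$. The expansion proceeds from the bottom row upwards, and in row $r$:

* it chooses $\mu_r$ with $\lambda_r\le\mu_r\le\lambda_{r-1}$;
* if $\mu_r=\lambda_{r-1}$, it applies $\pi_{r-1}$ to the odd factor;
* if $\mu_r<\lambda_{r-1}$, it either continues, or stops with an extra factor $\xi_r$ and leaves the higher rows unchanged.

For a horizontal strip $\mu/\lambda$, let $G_\mu$ be the result of applying to $\xi_A$ all the $\pi_i$ with $\mu_{i+1}=\lambda_i$, largest $i$ first. These operators are substitutions by Lemma 3. Writing $[\,\cdot\,]$ for the indicator of a condition, we get
$$G_\mu=\prod_{a\in A}\Big([\mu_a<\lambda_{a-1}]\,\xi_a+[\mu_{a+1}=\lambda_a]\,\xi_{a+1}\Big),\tag{9}$$
with the factors in increasing order of $a$.

A term that stops in row $r$ omits some of these $\pi_i$. The omitted ones have $i\le r-2$ and $\mu_i=\mu_{i+1}$. They commute with multiplication by $x^\mu$ and by $\xi_r$, so they can be inserted using $W\pi_i=W$. Separating the terms by their degree in $\theta$, we obtain
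$$s_\Lambda h_\ell=\sum_\mu W(x^\mu G_\mu),\qquad s_\Lambda\tilde p_\ell=\sum_\mu\sum_rW(x^\mu G_\mu\xi_r).$$
Here $\mu/\lambda$ runs over horizontal $\ell$-strips, and $r$ runs over the top rows of $\mu$ with no new square in a higher row.

By (9), a circle in row $a$ either stays in its row without passing the last square of row $a-1$ of $\lambda$, or moves one step down its column. A horizontal strip allows no longer move down a column. The order of the circles is preserved, and Corollary 4(1) removes exactly the terms that are not superpartitions. This is the transpose of P3.

The factor $\xi_r$ adds a circle strictly to the right of all new squares, in every possible way and with sign $(-1)^\#$. By the transpose of Lemma 6, this is the transpose of P4. The proof of Theorem 1 is complete. ∎
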